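\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Lip}{\mathcal{F}_{\mathrm{Lip}}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\pml}{p^{\mathrm{PML}}}
\newcommand{\Rad}{R^\star_{\mathrm{adaptive}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Exact Minimax Rate of Adaptive Property Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An adaptive approach to symmetric property estimation computes one distribution from $n$ samples on $k$ symbols and plugs it into every property of interest. Han (2021) found the minimax risk of such approaches over all $1$-Lipschitz properties when $k$ is polynomially far from $n^{1/3}$, under an assumption on the estimator that he conjectured to be unnecessary.

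We prove this conjecture and close the gap around $n^{1/3}$. For all $n\ge1$ and $k\ge2$, with no assumption on the estimator, the adaptive minimax risk is within universal constant factors of
\[
\min\left\{1,\sqrt{\frac{k}{n\log(e+k^3/n)}}\right\}.
\]
The same expression is the minimax rate for estimating a distribution up to permutation. We also show that the profile maximum likelihood (PML) distribution attains both rates for every $n$ and $k$.
\end{abstract}
\tableofcontents

\section{Introduction and Main Results}
Let $X_1,\dots,X_n$ be independent draws from an unknown distribution $p=(p_1,\dots,p_k)$. Many quantities of interest, such as the entropy and the distance to uniformity, are symmetric properties of the form
\[
F(p)=\sum_{i=1}^k f(p_i).
\]
One can design a separate estimator for each $F$. One can also take an \emph{adaptive} approach, computing a single distribution $\widehat p$ and reporting $F(\widehat p)$ whichever $F$ is requested. Local moment matching \cite{HJW18} and profile maximum likelihood \cite{OSVZ04,ADOS17,HS21} are two such approaches. Both match the tailored estimators for many properties when the target error is at least $n^{-1/3+\delta}$, for a fixed $\delta>0$.

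Han \cite{Han21} showed that this threshold is real. For $k$ polynomially smaller than $n^{1/3}$, an adaptive approach has error of order at least $\sqrt{k/n}$ on some $1$-Lipschitz property, although each such property can be estimated on its own with error $O(\sqrt{k/(n\log n)})$. His theorem has two restrictions. It applies only to estimators that are already nearly as accurate as the empirical distribution, up to permutation. It also leaves out the range $k=n^{1/3+o(1)}$, where the change of rate takes place. This leads to the following question.
\begin{center}
\emph{What is the best error of an arbitrary adaptive approach for each $n$ and $k$,\\ and which estimator attains it?}
\end{center}
We answer the question up to universal constants. Our contributions are as follows.
\begin{enumerate}
\item We determine the adaptive minimax risk for all $n$ and $k$, with no assumption on the estimator. This proves the conjecture stated after Assumption 1 in \cite{Han21} and gives the shape of the transition.
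\item We show that the PML attains this risk for all $n$ and $k$, even in sorted $\ell_1$ distance. This also determines the minimax rate of sorted distribution estimation, which was unknown near $k=n^{1/3}$.
\item We raise the lower bound on the error amplification factor in the competitive analysis of the PML from $\exp(\Omega(n^{1/3-c}))$ to $\exp(\Omega(n^{1/3}))$.
\end{enumerate}
Section \ref{sec:results} states the results and Section \ref{sec:related} compares them with earlier work. Sections \ref{sec:lower}--\ref{sec:comp} contain the proofs, and Section \ref{sec:conclusion} lists open problems.

\subsection{Notations}
Write $[k]=\{1,\dots,k\}$ and $\NN_0=\{0,1,\dots\}$. Let $\calM_k$ be the set of distributions on $[k]$, and $\calM=\bigcup_k\calM_k$. The symbols $\bP_p$ and $\bE_p$ refer to $n$ independent samples from $p$, and $\Poi(\lambda)$ denotes a Poisson variable with mean $\lambda$. For a vector $x$, $x^\uparrow$ is its nondecreasing rearrangement and $\|x\|$ is its Euclidean norm. Square roots and floors of vectors are taken entrywise. Logarithms are natural. The letters $c,C$ denote positive universal constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

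The class $\Lip$ consists of the properties $F(q)=\sum_if(q_i)$ with $f$ $1$-Lipschitz on $[0,1]$ and $f(0)=0$. The last condition does not affect differences $F(p)-F(q)$ on $\calM_k$, and it gives $|F|\le1$ on $\calM$. By Kantorovich--Rubinstein duality, the sorted $\ell_1$ distance on $\calM_k$ satisfies
\begin{equation}\label{eq:dual}
d(p,q)\triangleq\|p^\uparrow-q^\uparrow\|_1=\sup_{F\in\Lip}|F(p)-F(q)|.
\end{equation}

We fix the even probability density $w(x)\propto(\sin(x/12)/x)^6$ on $\bR$, and $\xi$ denotes a variable with this density. Then $\bE\xi^4<\infty$, the Fourier transform of $w$ is supported on $[-1/2,1/2]$, and $w$ extends to an entire function with
\begin{equation}\label{eq:kernel}
|w(x+\ii y)|\le Ce^{|y|/2}\min\{1,x^{-6}\}.
\end{equation}

\subsection{Main Results}\label{sec:results}
The maximum risk of an adaptive approach and the adaptive minimax risk are
\[
R(\widehat p)=\sup_{F\in\Lip}\sup_{p\in\calM_k}\bE_p|F(\widehat p)-F(p)|,\qquad \Rad(n,k)=\inf_{\widehat p}R(\widehat p),
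\]
where the infimum runs over all estimators with values in $\calM_k$. Throughout the paper,
\[
\rho=\frac{k^3}{n},\qquad L=\log(e+\rho),\qquad r(n,k)=\min\left\{1,\sqrt{\frac{k}{nL}}\right\}.
\]

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $k\ge2$,
\[
\Rad(n,k)\asymp r(n,k).
\]
The lower bound $R(\widehat p)\ge c\,r(n,k)$ also holds for randomized estimators with values in $\calM$, that is, with any number of entries.
\end{theorem}

Theorem 1 of \cite{Han21} gives the two ends of this formula: $\sqrt{k/n}$ for $n^\delta\le k\le n^{1/3-\delta}$, and $\sqrt{k/(n\log n)}$ for $n^{1/3+\delta}\le k=O(n\log n)$. There the infimum is restricted to estimators satisfying $\sup_p\bE_pd(\widehat p,p)\le n^{o(1)}\sqrt{k/n}$.

Theorem \ref{thm:main} shows that the rate $\sqrt{k/n}$ persists up to $k\asymp n^{1/3}$, and that the logarithmic gain then appears gradually. At $k=n^{1/3}\log n$, for example, the risk is of order $\sqrt{k/(n\log\log n)}$. For $n^\delta\le k=O(n\log n)$, the hardest single property has minimax risk of order $\sqrt{k/(n\log n)}$; see \cite{HO19} and \cite[Eq.~(2)]{Han21}. In that range the price of adaptation is therefore a factor of order $\sqrt{(\log n)/L}$.

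When $r<1$ we have $k^2r^2=\rho/\log(e+\rho)$. This is an increasing function of $\rho$, and its inverse at $y$ is of order $y\log(e+y)$. Inverting Theorem \ref{thm:main} thus gives the sample complexity.

\begin{corollary}
There is a universal $\varepsilon_0>0$ such that, for all $k\ge2$ and $0<\varepsilon<\varepsilon_0$, the smallest $n$ with $\Rad(n,k)\le\varepsilon$ is of order
\[
\frac{k}{\varepsilon^2\log(e+k\varepsilon)}.
\]
\end{corollary}

We next identify an optimal estimator. Let $N\in\NN_0^k$ be the vector of symbol counts, and let $P_q(N)$ be its multinomial probability under $q$. The \emph{profile} $\phi$ of the sample is the multiset of counts. We identify it with the set of distinct permutations of $N$, so that $P_q(\phi)=\sum_{N\in\phi}P_q(N)$. The PML distribution $\pml$ is any maximizer of $P_q(\phi)$ over $q\in\calM_k$.

\begin{theorem}\label{thm:pml}
For all $n\ge1$ and $k\ge2$,
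\[
\sup_{p\in\calM_k}\bE_p\,d(\pml,p)\le C\,r(n,k).
\]
Consequently, by \eqref{eq:dual} and Theorem \ref{thm:main}, $\inf_{\widehat p}\sup_{p\in\calM_k}\bE_p\,d(\widehat p,p)\asymp r(n,k)$.
\end{theorem}

It was conjectured in \cite{ADOS17} that the PML plug-in is optimal at every accuracy, and \cite{Han21} refuted this for the comparison with tailored estimators. Theorem \ref{thm:pml} shows that, over $\Lip$, the statement becomes true when the comparison is with other adaptive approaches.

Our last result concerns the competitive analysis of the PML. Han and Shiragur \cite{HS21} proved the following for each $c>0$. If some estimator has error $\varepsilon$ with probability at most $\delta$ for all $p$, then the PML plug-in has error $(2+o(1))\varepsilon$ with probability at most $\delta^{1-c}\exp(O(n^{1/3+c}))$. Theorem 2 of \cite{Han21} excludes the exponent $n^{1/3-c}$. We exclude every exponent $o(n^{1/3})$.

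\begin{theorem}\label{thm:comp}
For every $K\ge1$ there is $c_K>0$ with the following property. For all large $n$ and $k=\lceil n^{1/3}\rceil$, there are $F\in\Lip$, $\varepsilon>0$ and an estimator $\widehat F$ such that
\[
\sup_{p\in\calM_k}\bP_p\big(|F(\pml)-F(p)|\ge K\varepsilon\big)\ge cn^{-1/3},\qquad
\sup_{p\in\calM_k}\bP_p\big(|\widehat F-F(p)|\ge\varepsilon\big)\le e^{-c_Kn^{1/3}}.
\]
\end{theorem}

\subsection{Related Work}\label{sec:related}
\textbf{Adaptation Lower Bound.} The closest work is \cite{Han21}, from which we take the idea of letting the property depend on the hypothesis. Our prior and our treatment of arbitrary estimators are different. Oscillating perturbations of a smooth density are a classical device in deconvolution \cite{Fan91}, and testing between two priors is standard in functional estimation \cite{LNS99}. For $k>\sqrt n$, the lower bound is essentially known from the distance to uniformity \cite{JHW18}. We include a short proof of that case to keep the paper self-contained.

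\medskip\noindent\textbf{Sorted Distribution Estimation.} Han, Jiao and Weissman \cite{HJW18} showed that for $k=O(n\log n)$ the minimax sorted $\ell_1$ risk is of order $\sqrt{k/(n\log n)}$ plus a term equal to $\min\{\sqrt{k/n},n^{-1/3}\}$ up to factors $n^{\pm\delta}$. This does not determine the rate when $k=n^{1/3+o(1)}$. Our upper bound follows the surrogate loss strategy of \cite{HS21}. Approximating Lipschitz functions in the Bernstein or Poisson basis with controlled coefficients goes back to \cite{VKVK19,HS21}. Lemma \ref{lem:approx} is a version of the approximation in \cite{HS21} with a free resolution parameter, proved by a different method.

\medskip\noindent\textbf{Analysis of the PML.} The PML was introduced in \cite{OSVZ04}. It was shown to be optimal for errors above $n^{-1/4+\delta}$ in \cite{ADOS17} and above $n^{-1/3+\delta}$ in \cite{HS21}, and \cite{CJSS22} reached the latter threshold with an efficient variant. For small $k$, \cite{Han21} bounds its sorted error by $O(\sqrt{k\log n/n})$. A different likelihood-based estimator, the Poisson nonparametric MLE, is studied in \cite{MY25}. Our analysis is a bracketing argument in the style of \cite{WS95}. Discretizations of profile likelihoods were used earlier in \cite{HS21} and in work on pattern redundancy \cite{ADJ13,Tan22}.

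\section{Proof of Theorem \ref{thm:main}}\label{sec:lower}
The upper bound follows from \eqref{eq:dual} and the PML bound in Theorem \ref{thm:pml}, whose proof does not use this section. Here we fix a randomized estimator $\widehat p$ with values in $\calM$ and show that $R(\widehat p)\ge c\,r(n,k)$.

\subsection{High-level Idea}
Probabilities of order $1/k$ are observed with noise of order $(nk)^{-1/2}$. Their range therefore splits into about $\sqrt{n/k}$ distinguishable windows, each holding about $\sqrt\rho$ symbols when $\rho\ge1$. In each window we hide a random sign in a fine oscillation of the prior, and we choose a property that oscillates with the same signs. A plug-in estimator must commit to its entries without knowing these signs.

The difficulty is that an unrestricted estimator may put all its entries in the few windows where the data happen to reveal the sign. The assumption in \cite{Han21} forbids this behavior. We instead use Gamma priors, under which every sign remains almost uniform a posteriori \emph{for every possible data set}. The estimator then has no informative window to select.

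\subsection{Reduction to a Poisson Model}
We first record a parametric bound. Let $p=(\frac12,\frac12,0,\dots,0)$ and $p'=(\frac12+\delta,\frac12-\delta,0,\dots,0)$ with $\delta=1/(4\sqrt n)$, and take $f(x)=|x-\frac12|-\frac12$. Then $F(p')-F(p)=2\delta$. The Kullback--Leibler divergence between the laws of the two samples is at most $4n\delta^2=1/4$, so their total variation distance is at most $1/2$. Le Cam's two-point bound gives
\begin{equation}\label{eq:parametric}
R(\widehat p)\ge\frac1{8\sqrt n}.
\end{equation}
We may therefore assume that $n$ exceeds a large universal constant. By \eqref{eq:parametric}, it also suffices to prove $R(\widehat p)\ge c\,r(n,k)-C/\sqrt n$.

\begin{lemma}\label{lem:reduction}
Let $k'\le k$ and $\Lambda\ge2n$. Let $U$ be a random variable with finitely many values, and let $\lambda\in(0,\infty)^{k'}$ be a random vector. Put $S=\sum_i\lambda_i$ and $\zeta=\bE|S/\Lambda-1|$. Given $(U,\lambda)$, let $N_i\sim\Poi(\lambda_i)$ be independent. For each value $u$ of $U$, let $f_u$ be $1$-Lipschitz on $[0,\infty)$ with $f_u(0)=0$, and set
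\[
F_u(q)=\frac1\Lambda\sum_if_u(\Lambda q_i),\qquad T=\frac1\Lambda\sum_{i=1}^{k'}f_U(\lambda_i).
\]
Then there is $\widetilde p\in\calM$, conditionally independent of $(U,\lambda)$ given $N$, such that
\[
R(\widehat p)\ge\bE|F_U(\widetilde p)-T|-7\zeta-3/\sqrt n.
\]
\end{lemma}
\begin{proof}
Let $p=\lambda/S$, padded with zeros. Given $(U,\lambda)$, draw $X_1,X_2,\dots$ independently from $p$, draw an independent $\nu\sim\Poi(S)$, and let $N$ be the counts of $X_1,\dots,X_\nu$. Put $\widetilde p=\widehat p(X^n)$ if $\nu\ge n$, and let $\widetilde p$ be a fixed distribution otherwise. Given $N$, the order of $X_1,\dots,X_\nu$ is uniform, which gives the conditional independence.

Each $F_u$ lies in $\Lip$, so $R(\widehat p)\ge\bE|F_U(\widehat p)-F_U(p)|$. Moreover,
\[
|F_U(p)-T|\le\|p-\lambda/\Lambda\|_1=|S/\Lambda-1|,\qquad |F_U(\widehat p)-F_U(\widetilde p)|\le2\cdot\one(\nu<n).
\]
Finally, Markov's inequality gives
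\[
\bP(\nu<n)\le\frac{2\bE|\nu-\Lambda|}\Lambda\le2\zeta+\frac{2\sqrt{\bE S}}\Lambda\le3\zeta+\frac2{\sqrt\Lambda}.
\]
The triangle inequality completes the proof.
\end{proof}

\subsection{Proof of the Lower Bound for \texorpdfstring{$k\le\sqrt n$}{small k}}
Let $a=n/k\ge\sqrt n$, and define
\[
J=\lfloor\sqrt a/10\rfloor,\qquad D=4a/J\ge40\sqrt a,\qquad M=\min\{k,J\},\qquad m=\lfloor k/M\rfloor,\qquad k'=Mm.
\]
Then $k/2\le k'\le k$. Since $J\ge\sqrt a/20$, we also have $m\le\max\{1,20\sqrt\rho\}\le20e^L$. The windows are the intervals
\[
I_j=[(J+j-1)D,(J+j)D)\subset[4a,8a],\qquad j\in[M],
\]
and $\alpha_j$ denotes the midpoint of $I_j$. We take $\Lambda=m\sum_j\alpha_j$, so that $2n\le4ak'\le\Lambda\le8ak'$.

Choose an integer multiple $\omega$ of $\pi/D$ with
\[
100L\le a\omega^2\le400L,
\]
which is possible because $\pi/D<1/\sqrt a$. As $n$ is large, $\omega\le2$. Put $\eta=e^{-a\omega^2/4}\le e^{-25L}$. If $G$ has a Gamma law with shape $\alpha\ge4a$ and rate $b\in\{1,2\}$, then for all $s\ge\omega$,
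\begin{equation}\label{eq:gamma}
|\bE e^{\ii sG}|=(1+s^2/b^2)^{-\alpha/2}\le(1+\omega^2/4)^{-2a}\le\eta.
\end{equation}

Let $U$ be uniform on $\{\pm1\}^M$, and split $[k']$ into $M$ groups of size $m$. Let $G_j$ be a Gamma variable with shape $\alpha_j$ and rate $1$, and let $\gamma_j$ be its density. Given $U$, the $\lambda_i$ are independent, and those in group $j$ have density
\begin{equation}\label{eq:prior}
\gamma_j(x)\,\frac{1+U_j\sin\omega x}{1+U_j\bE\sin\omega G_j}.
\end{equation}
By \eqref{eq:gamma}, this density is at most $2.1\gamma_j(x)$. The properties are given by
\[
f_u(x)=\frac{\sin\omega x}{\omega}\sum_{j=1}^Mu_j\one(x\in I_j).
\]
Since $\sin\omega x$ vanishes at the endpoints of every window, $f_u$ is $1$-Lipschitz. We now bound the terms in Lemma \ref{lem:reduction}.

\medskip\noindent\textbf{Lower bound of $\bE T$.} Let $i$ belong to group $j$. Applying \eqref{eq:gamma} with $s=\omega$ and $s=2\omega$,
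\[
\bE[U_j\sin\omega\lambda_i\mid U]=\frac{U_j\bE\sin\omega G_j+\bE\sin^2\omega G_j}{1+U_j\bE\sin\omega G_j}\ge\frac{1/2-3\eta/2}{1+\eta}\ge0.48.
\]
Chebyshev's inequality gives $\bP(\lambda_i\notin I_j\mid U)\le2.1\alpha_j/(D/2)^2\le0.042$. The functions $\omega f_U(x)$ and $U_j\sin\omega x$ agree on $I_j$ and differ by at most $2$ elsewhere. Hence $\bE f_U(\lambda_i)\ge1/(3\omega)$, and
\begin{equation}\label{eq:signal}
\bE T\ge\frac{k'}{3\omega\Lambda}.
\end{equation}

\medskip\noindent\textbf{Upper bound of $\bE F_U(\widetilde p)$.} Let $G_{j,t}$ be a Gamma variable with shape $\alpha_j+t$ and rate $2$. Multiplying \eqref{eq:prior} by $e^{-x}x^t/t!$ and integrating shows that, for $i$ in group $j$,
\[
\bP(N_i=t\mid U)=\pi_j(t)\,\frac{1+U_j\bE\sin\omega G_{j,t}}{1+U_j\bE\sin\omega G_j},
\]
where $\pi_j(t)>0$ does not depend on $U$. The bound \eqref{eq:gamma} applies to $G_{j,t}$ for \emph{every} $t\ge0$. The groups are independent, so the posterior log-odds $\ell_j$ of $U_j$ satisfy $|\ell_j|\le2m\log\frac{1+\eta}{1-\eta}$. Thus, for every value of $N$ and every $j$,
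\[
\big|\bE[U_j\mid N]\big|=|\tanh(\ell_j/2)|\le3m\eta.
\]
By conditional independence, $|\bE[f_U(x)\mid N,\widetilde p]|\le(3m\eta/\omega)\one(x\ge4a)$ for all $x$. The entries of $\widetilde p$ sum to one, so at most $\Lambda/(4a)\le2k'$ of them satisfy $\Lambda\widetilde p_i\ge4a$. Therefore
\begin{equation}\label{eq:blind}
\bE F_U(\widetilde p)\le\frac{6m\eta k'}{\omega\Lambda}.
\end{equation}

\medskip\noindent\textbf{Upper bound of $\zeta$.} For $i$ in group $j$, we have $\mathrm{Var}(\lambda_i\mid U)\le2.1\bE(G_j-\alpha_j)^2\le3\alpha_j$. The identity
\[
\bE\big[(G_j-\alpha_j)e^{\ii\omega G_j}\big]=\alpha_j(1-\ii\omega)^{-\alpha_j}\frac{\ii\omega}{1-\ii\omega}
\]
and \eqref{eq:gamma} give $|\bE[\lambda_i\mid U]-\alpha_j|\le2\alpha_j\omega\eta$. Summing over $i$ yields $\zeta\le\sqrt{3/\Lambda}+2\omega\eta$.

\medskip
We have $m\eta\le20e^{-24}$. Since $a\omega^2\ge100$, we also have $a\omega^2\eta\le100e^{-25}$. Combining Lemma \ref{lem:reduction} with \eqref{eq:signal}, \eqref{eq:blind} and $k'/\Lambda\ge1/(8a)$ gives
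\[
R(\widehat p)\ge\frac1{8a\omega}\Big(\frac13-6m\eta-112a\omega^2\eta\Big)-\frac C{\sqrt n}\ge\frac1{32a\omega}-\frac C{\sqrt n}\ge\frac1{640}\sqrt{\frac k{nL}}-\frac C{\sqrt n},
\]
as required.

\subsection{Proof of the Lower Bound for \texorpdfstring{$k>\sqrt n$}{large k}}
Here a single sign and a single property suffice. Set
\[
k'=\min\{k,\lfloor n\log n\rfloor\},\qquad\tau=16\sqrt{\log n},\qquad x_0=\sqrt{2n/k'}\ge1/\tau.
\]
Let $w_*$ be the density of $x_0+\xi/\tau$. Its Fourier transform is supported on $[-\tau/2,\tau/2]$, so
\begin{equation}\label{eq:vanish}
\int x^je^{\ii sx}w_*(x)\,dx=0\qquad\text{for }j\in\{0,1,2\}\text{ and }|s|\ge\tau.
\end{equation}
Let $U$ be a uniform sign. Given $U$, let $\lambda_i=x_i^2$ for $i\in[k']$, where the $x_i$ are independent with density $w_*(x)(1+U\sin\tau x)$. This is a probability density by \eqref{eq:vanish}. For both signs we use $f(\lambda)=\sqrt\lambda\sin(\tau\sqrt\lambda)/\tau$. It is $1$-Lipschitz, because $f'(x^2)=\sin(\tau x)/(2\tau x)+\cos(\tau x)/2$. Write $F$ for the resulting property in Lemma \ref{lem:reduction}.

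\medskip\noindent\textbf{Separation.} By \eqref{eq:vanish},
\[
\bE[\lambda_i\mid U]=x_0^2+\bE\xi^2/\tau^2,\qquad\bE[f(\lambda_i)\mid U]=Ux_0/(2\tau).
\]
We take $\Lambda=k'\bE\lambda_1\in[2n,Cn]$. Since
\[
\mathrm{Var}(\lambda_i\mid U)\le2\bE(2x_0\xi/\tau+\xi^2/\tau^2)^2\le Cx_0^2,
\]
we get $\zeta\le C/\sqrt n$. Since $f(\lambda)^2\le\lambda$, we also get $\bE|T-U\Delta|\le1/\sqrt\Lambda$, where
\[
\Delta=\frac{k'x_0}{2\tau\Lambda}\ge c\sqrt{\frac{k'}{n\log n}}\ge c\,r(n,k).
\]
The last step uses $L\ge\frac12\log n$ if $k'=k$, and $r\le1$ otherwise.

\medskip\noindent\textbf{Indistinguishability.} Let $\kappa_t(x)=e^{-x^2}x^{2t}/t!$ and $\widehat\kappa_t(s)=\int\kappa_t(x)e^{\ii sx}dx$. For $|z|<1$,
\[
\sum_{t\ge0}z^t\widehat\kappa_t(s)=\sqrt{\frac\pi{1-z}}\exp\Big(-\frac{s^2}{4(1-z)}\Big),\qquad\mathrm{Re}\,\frac1{1-z}\ge\frac12.
\]
Cauchy's estimate on the circle $|z|=1-1/(t+2)$ gives $|\widehat\kappa_t(s)|\le C\sqrt{t+2}\,e^{-s^2/8}$.

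Let $Q_\pm$ be the law of $N_1$ given $U=\pm1$. The Fourier transform of $w_*(x)\sin\tau x$ is bounded by $1$ and supported on $\tau/2\le|s|\le3\tau/2$. Parseval's identity therefore gives
\[
|Q_+(t)-Q_-(t)|=2\left|\int w_*(x)\sin(\tau x)\kappa_t(x)\,dx\right|\le C\tau\sqrt{t+2}\,e^{-\tau^2/32}=C\tau\sqrt{t+2}\,n^{-8}.
\]
We sum this over $t<n^2$, use Markov's inequality for $t\ge n^2$, and note that $k'\le n^2$. The total variation distance between the two laws of $N$ is then at most $C\tau n^{-3}+\Lambda n^{-2}\le1/2$.

\medskip
Le Cam's bound now gives $\bE|F(\widetilde p)-U\Delta|\ge\Delta/2$, and Lemma \ref{lem:reduction} gives $R(\widehat p)\ge c\,r(n,k)-C/\sqrt n$. This completes the proof of the lower bound. \qed

\section{Proof of Theorem \ref{thm:pml}}\label{sec:pml}
Let $q_\phi$ be the PML distribution of the profile $\phi$, sorted in nondecreasing order. The only fact about it that we use is that, for every set $\calB$ of profiles,
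\begin{equation}\label{eq:ml}
\bP_p(\phi\in\calB)\le\sum_{\phi\in\calB}\sum_{N\in\phi}P_{q_\phi}(N).
\end{equation}
We also use the Stirling bounds $t!\ge\sqrt{t+1}\,(t/e)^t$ for $t\ge0$ and $t!\le e\sqrt t\,(t/e)^t$ for $t\ge1$.

\subsection{Small Alphabets}
We show that $\bE_pd(\pml,p)\le C\sqrt{k/n}$. This proves the theorem for $k\le n^{1/3}$, where $L\asymp1$. All sums over $N$ in this subsection are over count vectors with total $n$.

Put $\sigma(N)=P_{N/n}(N)$. The Kullback--Leibler divergence dominates the squared Hellinger distance, so
\begin{equation}\label{eq:hell}
P_q(N)=\sigma(N)e^{-nD_{\rm KL}(N/n\|q)}\le\sigma(N)e^{-\|\sqrt N-\sqrt{nq}\|^2}.
\end{equation}
We claim that for every $v\in\bR^k$,
\begin{equation}\label{eq:volume}
\sum_N\sigma(N)e^{-\|\sqrt N-v\|^2/4}\le C^k.
\end{equation}
The Stirling bounds give $\sigma(N)\le e\sqrt n\prod_i(N_i+1)^{-1/2}$. Some $N_j$ is at least $n/k$, so
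\[
\sigma(N)\le e\sqrt k\sum_{j=1}^k\prod_{i\ne j}(N_i+1)^{-1/2}.
\]
In the $j$-th term, $N_j$ is determined by the other counts. Each of the other counts contributes a factor of at most $\sum_{t\ge0}(t+1)^{-1/2}e^{-(\sqrt t-v_i)^2/4}\le C$, as one sees by grouping the $t$ with the same $\lfloor\sqrt t\rfloor$. This proves \eqref{eq:volume}.

Write $x=\sqrt{np^\uparrow}$, $y_\phi=\sqrt{nq_\phi}$, and $z_\phi=\sqrt{N^\uparrow}$ for $N\in\phi$. Sorting does not increase Euclidean distances, so \eqref{eq:hell} and \eqref{eq:volume} give
\begin{equation}\label{eq:typical}
\bP_p(\|z_\phi-x\|>s)\le C^ke^{-3s^2/4},\qquad s>0.
\end{equation}
Let $\calB=\{\phi:\|z_\phi-x\|\le s,\ \|y_\phi-x\|>2s\}$. For $\phi\in\calB$ and $N\in\phi$,
\[
\|\sqrt N-y_\phi\|\ge\|z_\phi-y_\phi\|\ge\tfrac12\|y_\phi-x\|.
\]
Put $v=\lfloor y_\phi\rfloor$, so that $\|v-y_\phi\|^2\le k$. Using $\|g\|^2\ge\frac12\|g+h\|^2-\|h\|^2$ twice,
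\begin{align*}
\|\sqrt N-y_\phi\|^2&\ge\tfrac12\|\sqrt N-y_\phi\|^2+\tfrac1{16}\|y_\phi-x\|^2+\tfrac14s^2\\
&\ge\tfrac14\|\sqrt N-v\|^2+\tfrac1{32}\|v-x\|^2-k+\tfrac14s^2.
\end{align*}
Each $N$ occurs at most once in \eqref{eq:ml}. Summing over all pairs $(v,N)$ and using \eqref{eq:hell} and \eqref{eq:volume},
\[
\bP_p(\phi\in\calB)\le e^{k-s^2/4}\sum_{v\in\mathbb Z^k}e^{-\|v-x\|^2/32}\sum_N\sigma(N)e^{-\|\sqrt N-v\|^2/4}\le C^ke^{-s^2/4}.
\]
Together with \eqref{eq:typical}, this gives $\bP_p(\|y_\phi-x\|>2s)\le C^ke^{-s^2/4}$, and hence $\bE_p\|y_\phi-x\|\le C\sqrt k$. Finally, the Cauchy--Schwarz inequality gives
\[
d(q_\phi,p)\le\frac{\|y_\phi-x\|\,\|y_\phi+x\|}n\le\frac{2\|y_\phi-x\|}{\sqrt n}.
\]

\subsection{A Surrogate Loss}
For larger alphabets we compare the counts with a candidate $q\in\calM_k$ through
\[
W(N,q)=\frac1n\sum_{t\ge0}\left|\sum_{i=1}^k\one(N_i>t)-\sum_{i=1}^k\bP(\Poi(nq_i)>t)\right|.
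\]
This depends on $N$ only through its profile. By the triangle inequality and the stochastic monotonicity of the Poisson family,
\begin{equation}\label{eq:lipW}
|W(N,q)-W(N',q)|\le\frac{\|N-N'\|_1}n,\qquad|W(N,q)-W(N,q')|\le\|q-q'\|_1.
\end{equation}
The next lemma shows that $W$ is small at the true distribution.

\begin{lemma}\label{lem:fluct}
For every $q\in\calM_k$ and $s\ge0$,
\[
\bE_qW(N,q)\le5n^{-1/3},\qquad\bP_q\big(W(N,q)\ge5n^{-1/3}+s\big)\le e^{-ns^2/2}.
\]
\end{lemma}
\begin{proof}
Changing the sample size from $n$ to $\Poi(n)$ couples $N$ with a vector $N'$ of independent $\Poi(nq_i)$ counts, with $\bE\|N-N'\|_1\le\sqrt n$. Let $V_t=\sum_i\bP(N_i'>t)\bP(N_i'\le t)$. The $t$-th absolute value in $W(N',q)$ has mean at most $\min\{\sqrt{V_t},2V_t\}$.

If $Y,Y'$ are independent $\Poi(\lambda)$ variables, then
\[
\sum_t\sqrt{t+1}\,\bP(Y'\le t<Y)\le\bE\big[\sqrt Y(Y-Y')_+\big]\le\sqrt{\bE Y\cdot\bE(Y-Y')_+^2}=\lambda.
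\]
Hence $\sum_t\sqrt{t+1}\,V_t\le n$. We split the sum at $t+1=n^{2/3}$ and apply Cauchy--Schwarz to the first part:
\[
n\,\bE W(N',q)\le\sqrt n\,\Big(\sum_{1\le j\le n^{2/3}}j^{-1/2}\Big)^{1/2}+2n\cdot n^{-1/3}\le(\sqrt2+2)n^{2/3}.
\]
The first claim now follows from \eqref{eq:lipW}. The second follows from McDiarmid's inequality, since changing one sample changes $W$ by at most $2/n$.
\end{proof}

To pass from $W$ to $d$, we approximate Lipschitz functions by Poisson expectations.

\begin{lemma}\label{lem:approx}
Let $f$ be $1$-Lipschitz on $[0,\infty)$ and let $\tau\ge1$. There is $g:\NN_0\to\bR$ such that, for all $t\in\NN_0$ and $\lambda\ge0$,
\[
|g(t+1)-g(t)|\le B_\tau\triangleq Ce^{\tau^2/16},\qquad|\bE g(\Poi(\lambda))-f(\lambda)|\le\frac{C\sqrt\lambda}\tau.
\]
\end{lemma}
\begin{proof}
The function $\psi(x)=f'(x^2)$ is defined almost everywhere, is even, and satisfies $|\psi|\le1$. Put
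\[
\Psi(z)=\int\tau w(\tau(z-x))\psi(x)\,dx.
\]
By \eqref{eq:kernel}, $\Psi$ is an even entire function with $|\Psi(z)|\le Ce^{\tau|\mathrm{Im}\,z|/2}$. Thus $\Psi(\sqrt z)$ is entire, and we can define real numbers $b_t$ and the function $g$ by
\[
e^z\Psi(\sqrt z)=\sum_{t\ge0}b_t\frac{z^t}{t!},\qquad g(t)=f(0)+\sum_{j<t}b_j.
\]

We first bound the increments $b_t$. Clearly $|b_0|\le1$. For $t\ge1$ and $z=te^{\ii\theta}$ with $|\theta|\le\pi$, let
\[
s=|\mathrm{Im}\sqrt z|=\sqrt t\,|\sin(\theta/2)|\ge\sqrt t\,|\theta|/\pi.
\]
Then $|e^z\Psi(\sqrt z)|\le Ce^{t-2s^2+\tau s/2}\le Ce^{t-s^2+\tau^2/16}$. Cauchy's formula on $|z|=t$ gives
\[
|b_t|\le C\,\frac{t!\,e^t}{t^t}\,e^{\tau^2/16}\int_{-\pi}^\pi e^{-t\theta^2/\pi^2}d\theta\le Ce^{\tau^2/16}.
\]

Next we bound the error. The function $h(\lambda)=\bE g(\Poi(\lambda))$ satisfies $h(0)=f(0)$ and $h'(\lambda)=\bE b_{\Poi(\lambda)}=\Psi(\sqrt\lambda)$. The function $A(y)=\int_0^y\psi$ is odd and $1$-Lipschitz, and $\xi$ is symmetric. Hence
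\[
E(y)\triangleq\int_0^y(\Psi-\psi)=\bE A(y-\xi/\tau)-A(y)\qquad\text{satisfies}\qquad|E(y)|\le\bE|\xi|/\tau.
\]
Integration by parts now gives
\[
|h(\lambda)-f(\lambda)|=\left|\int_0^{\sqrt\lambda}2xE'(x)\,dx\right|\le\frac{4\sqrt\lambda\,\bE|\xi|}\tau.\qedhere
\]
\end{proof}

Given $F\in\Lip$, apply Lemma \ref{lem:approx} to $\lambda\mapsto nf(\min\{\lambda/n,1\})$, and put $\widehat F(N)=n^{-1}\sum_ig(N_i)$. Since $\sum_i\sqrt{q_i}\le\sqrt k$, every $q\in\calM_k$ satisfies
\begin{equation}\label{eq:bias}
\left|\frac1n\sum_{i=1}^k\bE g(\Poi(nq_i))-F(q)\right|\le\frac C\tau\sqrt{\frac kn}.
\end{equation}
Writing $g(j)=g(0)+\sum_tb_t\one(j>t)$ shows that $\widehat F(N)$ is within $B_\tau W(N,q)$ of the average in \eqref{eq:bias}. We apply this to both $p$ and $q$ and use \eqref{eq:dual}. For all $p,q\in\calM_k$, all $N$ and all $\tau\ge1$, we obtain
\begin{equation}\label{eq:invert}
d(p,q)\le\frac C\tau\sqrt{\frac kn}+B_\tau\big(W(N,p)+W(N,q)\big).
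\end{equation}

\subsection{Large Alphabets}
Now let $k>n^{1/3}$, so that $\rho>1$. We will show that
\begin{equation}\label{eq:fit}
\bE_pW(N,\pml)\le Cn^{-1/3}\rho^{1/15}.
\end{equation}
Set $\epsilon=\rho^{-1/5}$ and $H=n^{1/3}\rho^{2/15}$. These choices give
\[
k\epsilon=H,\qquad n/\epsilon^2=H^3,\qquad\epsilon\sqrt{k/n}\le n^{-1/3}.
\]
The \emph{cell} of a sorted $q\in\calM_k$ is the vector $v=\lfloor\sqrt{nq}/\epsilon\rfloor$.

\medskip\noindent\textbf{Step I: count the cells.} A cell is determined by the multiset of its positive entries, whose squares sum to at most $H^3$. Evaluate the generating function of partitions into squares at $e^{-1/H^2}$. The logarithm of the number of cells is then at most
\[
H-\sum_{j\ge1}\log(1-e^{-j^2/H^2})\le H-H\int_0^\infty\log(1-e^{-x^2})\,dx\le CH.
\]

\medskip\noindent\textbf{Step II: bound the likelihood on a cell.} Fix a cell $v$, and let $\mu_i=\epsilon^2(v_i+1)^2$ and $q^v=\mu/\|\mu\|_1$. Every $q$ in the cell satisfies $0\le\sqrt{\mu_i}-\sqrt{nq_i}\le\epsilon$, so
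\begin{equation}\label{eq:round}
\|q^v-q\|_1\le\frac2n\|\mu-nq\|_1\le4\epsilon\sqrt{k/n}+2\epsilon^2k/n\le6n^{-1/3}.
\end{equation}
Let $\Pi_\mu$ be the law of independent $\Poi(\mu_i)$ counts, and let $Z_i=(\mu_i-N_i)/\sqrt{\mu_i}$. With $h_i=\sqrt{\mu_i}-\sqrt{nq_i}\in[0,\epsilon]$,
\[
\frac{\Pi_{nq}(N)}{\Pi_\mu(N)}=\prod_ie^{\mu_i-nq_i}\Big(1-\frac{h_i}{\sqrt{\mu_i}}\Big)^{2N_i}\le\prod_ie^{2h_iZ_i}\le\prod_ie^{2\epsilon(Z_i)_+}\triangleq\Gamma_v(N).
\]
Since $\bP(\Poi(n)=n)\ge1/(e\sqrt n)$, every $q$ in the cell and every $N$ with total $n$ satisfy
\begin{equation}\label{eq:envelope}
P_q(N)\le e\sqrt n\,\Pi_\mu(N)\Gamma_v(N).
\end{equation}
Under $\Pi_\mu$ we have $\bE e^{sZ_i}\le e^{s^2/2}$ for $s\ge0$. As $\epsilon\le1$, convexity gives
\[
\bE e^{4\epsilon(Z_i)_+}\le1+\epsilon\,\bE\big[e^{4(Z_i)_+}-1\big]\le1+e^8\epsilon.
\]
Therefore $\bE_{\Pi_\mu}\Gamma_v^2\le e^{e^8k\epsilon}=e^{CH}$.

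\medskip\noindent\textbf{Step III: sum over the cells.} For $s\ge0$, let $\calB$ be the set of profiles $\phi$ with $W(N,q_\phi)\ge11n^{-1/3}+s$ for $N\in\phi$. Let $E_v$ be the set of count vectors with total $n$ and $W(N,q^v)\ge5n^{-1/3}+s$. If $\phi\in\calB$ and $q_\phi$ has cell $v$, then $\phi\subset E_v$ by \eqref{eq:lipW} and \eqref{eq:round}. Conditioning $\Pi_\mu$ on total $n$ gives $P_{q^v}$, so Lemma \ref{lem:fluct} implies $\Pi_\mu(E_v)\le e^{-ns^2/2}$. By \eqref{eq:ml}, \eqref{eq:envelope} and Cauchy--Schwarz,
\[
\bP_p(\phi\in\calB)\le e\sqrt n\sum_v\sqrt{\Pi_\mu(E_v)\,\bE_{\Pi_\mu}\Gamma_v^2}\le e^{CH-ns^2/4},
\]
where $\mu$ depends on $v$, and the factor $e\sqrt n$ is absorbed because $H\ge n^{1/3}$. Integrating over $s$ gives $\bE_pW(N,\pml)\le11n^{-1/3}+C\sqrt{H/n}$, which is \eqref{eq:fit}.

\medskip
To finish, take $\tau=\sqrt L$ in \eqref{eq:invert}, so that $B_\tau\le C\rho^{1/16}$. Lemma \ref{lem:fluct} and \eqref{eq:fit} give
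\[
\bE_pd(\pml,p)\le C\sqrt{\frac k{nL}}+Cn^{-1/3}\rho^{1/15+1/16}.
\]
Since $\sqrt{k/n}=n^{-1/3}\rho^{1/6}$ and $\frac1{15}+\frac1{16}<\frac16$, the second term is at most a constant times the first. Together with $d\le2$, this proves Theorem \ref{thm:pml}. \qed

\section{Proof of Theorem \ref{thm:comp}}\label{sec:comp}
For $k=\lceil n^{1/3}\rceil$, Theorem \ref{thm:main} provides a universal $c_1>0$, a property $F\in\Lip$ and a distribution $p$ with $\bE_p|F(\pml)-F(p)|\ge2c_1n^{-1/3}$. The error never exceeds $2$, so it is at least $c_1n^{-1/3}$ with probability at least $c_1n^{-1/3}/2$. This is the first claim, with $\varepsilon=c_1n^{-1/3}/K$.

For the second claim, use the estimator $\widehat F$ defined before \eqref{eq:bias}. Choose $\tau$, depending only on $K$, so that the right side of \eqref{eq:bias} is at most $\varepsilon/4$. By the coupling in the proof of Lemma \ref{lem:fluct}, the bias of $\widehat F$ under any $p\in\calM_k$ is at most $\varepsilon/4+B_\tau/\sqrt n$, which is at most $\varepsilon/2$ for large $n$. Changing one sample changes $\widehat F$ by at most $2B_\tau/n$. McDiarmid's inequality therefore gives, for large $n$,
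\[
\bP_p\big(|\widehat F-F(p)|\ge\varepsilon\big)\le2\exp\Big(-\frac{n\varepsilon^2}{8B_\tau^2}\Big)\le e^{-c_Kn^{1/3}}.
\]
This completes the proof. \qed

\section{Conclusion and Open Problems}\label{sec:conclusion}
Adaptive estimation of Lipschitz properties and estimation of the sorted distribution have the same minimax rate $r(n,k)$ for all $n$ and $k$, and the PML attains it. Three questions are not settled here. First, the exponent in the competitive analysis of the PML is now known to lie between $n^{1/3}$ and $n^{1/3+c}$, and we do not know whether it is $O(n^{1/3})$. Second, Theorem \ref{thm:pml} concerns the exact PML, and it would be useful to have the same guarantee for the efficient variant of \cite{CJSS22}. Third, our bounds are worst-case over $\Lip$. They do not decide the question, raised in \cite{Han21}, of which individual properties the PML estimates optimally at every accuracy.

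\end{document}
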